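\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}

\title[Involutive lines on smooth surfaces]{The maximal number of involutive lines on smooth surfaces of degree 3, 4, 6, 8 and 12}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J70, 14N20, 32S65}

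\begin{document}

\begin{abstract}
We prove that a smooth complex surface of degree $d\geq 3$ in $\PP^3$ contains at most $2d(d-1)$ lines tangent to a given contact structure, improving the bound $3d^2-4d$ of Falla Luza and Pereira. Explicit surfaces with polyhedral symmetry attain the new bound for $d=3,4,6,8,12$. We also bound the number of lines of a surface that belong to a line complex of arbitrary degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Principal results}
The ground field is $\CC$. A symplectic form on $\CC^4$ defines a contact structure on $\PP^3$. A line in $\PP^3$ is \emph{involutive}, or Legendrian, if it is tangent to the contact structure, that is, if it corresponds to an isotropic plane in $\CC^4$. In classical language, the involutive lines form a non-special linear complex. We write $\ell_i(d)$ for the maximal number of involutive lines on a smooth surface of degree $d\geq 3$.

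Without the contact condition, this is Segre's problem on the number of lines on a smooth surface \cite{segre}. Its answer is $27$ for cubics and $64$ for quartics \cite{64lines}. For quintics it lies between $85$ and $127$ \cite{yu-zhu,quintics}, and in general it is at most $11d^2-30d+18$ by a theorem of Bauer and Rams \cite{bauer-rams}.

The number $\ell_i(d)$ was introduced by Falla Luza and Pereira \cite{falla-pereira}. They observed that the involutive lines on a surface are invariant under the foliation cut out by the contact structure, and they used an inflection divisor of this foliation to prove the upper bound in
\[
d^2\leq \ell_i(d)\leq 3d^2-4d.
\]
The lower bound comes from surfaces of the form $\varphi(x_0,x_1)=\psi(x_2,x_3)$. We have found no better estimates in the literature. Our main result replaces the upper bound by one that is attained in five degrees.

\begin{theorem}\label{thm:main}
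A smooth surface of degree $d\geq 3$ in $\PP^3$ contains at most $2d(d-1)$ involutive lines.
\end{theorem}

\begin{theorem}\label{thm:exact}
The bound of Theorem~\ref{thm:main} is attained for $d=3,4,6,8,12$. Thus
\[
\ell_i(3)=12,\quad \ell_i(4)=24,\quad \ell_i(6)=60,\quad \ell_i(8)=112,\quad \ell_i(12)=264.
\]
\end{theorem}

Equations of extremal surfaces are listed in Table~\ref{tab:extremal}. We do not determine $\ell_i(d)$ in the remaining degrees, and we do not claim that the bound is sharp for large~$d$.

We work with the foliation of \cite{falla-pereira}, but we use its singular points instead of its inflections. Each involutive line carries $d$ singular points, counted with multiplicity, and the whole surface has only $d(d^2-2d+2)$ of them. Many lines must therefore meet often. On the other hand, too many intersections would make the logarithmic conormal bundle of the foliation big, which the Bogomolov--Sommese theorem forbids. The use of this theorem for conormal bundles is standard in foliation theory, see for instance \cite{touzet}. The inequality that it gives here (Proposition~\ref{prop:upper}) is of the same kind as those of Hirzebruch for line arrangements \cite{hirzebruch} and of Miyaoka for skew lines \cite{miyaoka}.

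The same theorem applies to other families of lines. A \emph{complex of degree $k$} is a divisor cut out on the Grassmannian of lines of $\PP^3$ by a form of degree $k$ in the Plücker coordinates.

\begin{theorem}\label{thm:complex}
A smooth surface of degree $d\geq 7$ in $\PP^3$ contains at most
\[
2k\,d(d-1)\,\frac{d^2-2d-2}{(d-2)^2}
\]
lines belonging to a given complex of degree $k$.
\end{theorem}

The complex may be singular or reducible. Following an idea of Segre, Boissière and Sarti \cite{boissiere-sarti} obtained the bound $d(7d-12)$ for the total number of lines under additional conditions on their configuration. We do not prove this bound in general, but Theorem~\ref{thm:complex} establishes it for all surfaces of degree $d\geq 18$ whose lines lie in a cubic complex (Corollary~\ref{cor:segre}).

\subsection{Contents of the paper}
In §\ref{sec:log} we fix the notation and recall the Bogomolov--Sommese theorem. In §\ref{sec:contact} we study the zeros of the contact form on a surface and bound the number of intersections of involutive lines from below. In §\ref{sec:bound} we bound this number from above and deduce Theorem~\ref{thm:main}. The extremal surfaces are described in §\ref{sec:examples}, and Theorem~\ref{thm:complex} is proved in §\ref{sec:complexes}.

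\section{Surfaces and logarithmic forms}
\label{sec:log}

\subsection{Conventions}
Throughout, $X\subset\PP^3$ is a smooth surface of degree $d\geq3$, with plane section $H$, canonical class $K$ and second Chern class $c_2$. We have
\[
H^2=d,\qquad K=(d-4)H,\qquad \deg c_2=d(d^2-4d+6).
\]
By adjunction, a line $l\subset X$ has $l^2=2-d$. Two distinct lines on $X$ are either disjoint or meet transversally at one point. The pullback of a class is usually denoted by the same letter as the class.

\subsection{The Bogomolov--Sommese theorem}
The following result is the only non-elementary ingredient of the proof of Theorem~\ref{thm:main}.

\begin{theorem}[{Bogomolov, Sommese; see \cite[Corollary 6.9]{esnault-viehweg}}]\label{thm:BS}
Let $S$ be a smooth projective surface and $\Delta$ a reduced simple normal crossing divisor on $S$. If a line bundle admits a non-zero map to $\Omega^1_S(\log\Delta)$, then its Kodaira--Iitaka dimension is at most $1$.
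\end{theorem}

We use it in numerical form.

\begin{corollary}\label{cor:BS}
In the same setting, let $B$ be a divisor admitting a non-zero map $\cO_S(B)\to\Omega^1_S(\log\Delta)$, and let $P$ be a $\QQ$-divisor such that $B-P$ is effective or zero. If $P\cdot M>0$ for some nef divisor $M$, then $P^2\leq0$.
\end{corollary}
\begin{proof}
For large and divisible $n$ we have $(K_S-nP)\cdot M<0$, so $h^2(nP)=0$ by Serre duality. If $P^2>0$, then $h^0(nP)$ grows quadratically by Riemann--Roch. Hence $P$ is big, and so is $B$. This contradicts Theorem~\ref{thm:BS}.
\end{proof}

\section{The contact form on a surface}
\label{sec:contact}

In this section and the next, $\cL$ is a finite set of $N$ involutive lines on $X$. We write $r(p)$ for the number of lines of $\cL$ through a point $p$. For $r\geq2$, we write $t_r$ for the number of points with $r(p)=r$.

\subsection{Characteristic points}
Let $\langle\ ,\ \rangle$ be the symplectic form. The expression $\langle x,dx\rangle$ defines a nowhere vanishing section of $\Omega^1_{\PP^3}(2)$, whose kernel at $p$ is the tangent space of the plane $p^\perp$. As in \cite{falla-pereira}, we consider its restriction
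\[
\omega\in H^0\bigl(X,\Omega^1_X(2H)\bigr).
\]
A zero of $\omega$ is called a \emph{characteristic point}. Its \emph{multiplicity} is
\[
\mu(p):=\dim_\CC\cO_{X,p}/(a,b),
\]
where $\omega=a\,dx+b\,dy$ in local coordinates. The form $\omega$ vanishes on the tangent spaces of an involutive line. In particular, every point with $r(p)\geq2$ is characteristic.

\begin{lemma}\label{lem:zeros}
There are finitely many characteristic points, and the sum of their multiplicities is
\[
\delta:=d(d^2-2d+2).
\]
\end{lemma}
\begin{proof}
A point $p$ is characteristic if and only if the tangent plane of $X$ at $p$ is $p^\perp$. The Gauss map and the map $p\mapsto p^\perp$ are morphisms from $X$ to the dual projective space. They pull the hyperplane class back to $(d-1)H$ and to $H$, respectively. As $d\neq2$, they cannot agree on a curve. Hence the zeros of $\omega$ are isolated, and their multiplicities add up to
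\[
\deg c_2\bigl(\Omega^1_X(2H)\bigr)=\deg c_2+2K\cdot H+4H^2=d(d^2-2d+2).\qedhere
\]
\end{proof}

\subsection{Characteristic points on a line}
Let $l\in\cL$. In the conormal sequence
\[
0\to\cO_l(2H-l)\to\Omega^1_X(2H)|_l\to\Omega^1_l(2H)\to0,
\]
the section $\omega|_l$ maps to zero on the right. It is therefore a section of the subbundle $\cO_l(2H-l)$, which has degree $d$, and it is non-zero by Lemma~\ref{lem:zeros}. Let $z(l,p)$ be its order of vanishing at $p\in l$. Then $z(l,p)\geq1$ exactly at the characteristic points, and
\begin{equation}\label{eq:line}
\sum_{p\in l}z(l,p)=d.
\end{equation}
Characteristic points can be degenerate. The next lemma makes it unnecessary to classify them.

\begin{lemma}\label{lem:local}
For every characteristic point $p$,
\[
\sum_{l\in\cL,\ l\ni p}\bigl(z(l,p)-1\bigr)\leq\mu(p)-1.
\]
\end{lemma}
\begin{proof}
We may assume that $r:=r(p)\geq1$. Take two affine-linear functions $x,y$ as local analytic coordinates on $X$ centred at $p$. The lines $l_1,\ldots,l_r$ of $\cL$ through $p$ are then parametrized by $(x,y)=(\alpha_jt,\beta_jt)$ with constants $(\alpha_j,\beta_j)\neq(0,0)$. Write $\omega=a\,dx+b\,dy$. On $l_j$ we have $\alpha_ja+\beta_jb=0$, and $a,b$ vanish at $t=0$. Hence
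\[
(a,b)|_{l_j}=h_j(t)\,(\beta_jt,-\alpha_jt)
\]
for a non-zero power series $h_j\in\CC\{t\}$ of order $z(l_j,p)-1$.

Let $R$ be the analytic local ring of the reduced curve $l_1\cup\dots\cup l_r$ at $p$, with maximal ideal $\fm=(x,y)R$ and normalization $\tilde R=\CC\{t\}^r$. The element $h=(h_1,\ldots,h_r)$ is not a zero divisor in $\tilde R$, and $a=hy$, $b=-hx$ in $\tilde R$. Thus $(a,b)R=h\fm$, and this ideal is contained in $\fm$. Multiplication by $h$ is an isomorphism $\tilde R/\fm\to h\tilde R/h\fm$, so
\[
\dim\fm/h\fm=\dim\tilde R/h\fm-\dim\tilde R/\fm=\dim\tilde R/h\tilde R=\sum_{j=1}^r\bigl(z(l_j,p)-1\bigr).
\]
Finally, $R/h\fm$ is a quotient of $\CC\{x,y\}/(a,b)$, so $1+\dim\fm/h\fm\leq\mu(p)$.
\end{proof}

\subsection{Forced intersections}

\begin{proposition}\label{prop:lower}
We have
\[
\sum_{r\geq2}t_r\leq\delta\qquad\text{and}\qquad\sum_{r\geq2}(r-1)\,t_r\geq dN-\delta.
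\]
\end{proposition}
\begin{proof}
The first inequality follows from Lemma~\ref{lem:zeros}, because all points with $r(p)\geq2$ are characteristic. For the second, rewrite Lemma~\ref{lem:local} as
\[
\sum_{l\in\cL,\ l\ni p}z(l,p)-\mu(p)\leq r(p)-1
\]
and sum over all characteristic points. By \eqref{eq:line} and Lemma~\ref{lem:zeros}, the left-hand side adds up to $dN-\delta$. On the right-hand side, the points with $r(p)\leq1$ give non-positive contributions, which we discard.
\end{proof}

\section{The upper bound}
\label{sec:bound}

\subsection{An inequality for the intersection points}

\begin{proposition}\label{prop:upper}
If $N>2d$, then
\[
\sum_{r\geq2}(3r-4)\,t_r\leq(d+2)N-4d.
\]
\end{proposition}
\begin{proof}
Put $D:=\sum_{l\in\cL}l$. Let $\varepsilon\colon S\to X$ be the blow-up of all points with $r(p)\geq2$, let $E=\sum E_p$ be the exceptional divisor, and let $\tilde D$ be the strict transform of $D$. Then $\Delta:=\tilde D+E$ has simple normal crossings.

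We claim that $\varepsilon^*\omega$, regarded as a section of the vector bundle $\Omega^1_S(\log\Delta)(2H)$, vanishes along the divisor $\tilde D+2E$. It suffices to check this at a general point of each component. Near a general point of a line $l=\{y=0\}$ of $\cL$, the coefficient of $dx$ in $\omega$ is divisible by $y$, so
\[
\omega=a'y\,dx+b\,dy=y\Bigl(a'\,dx+b\,\frac{dy}{y}\Bigr).
\]
Near a general point of $E_p$, the blow-up is given by $x=t$, $y=tu$, with $E_p=\{t=0\}$. Then
\[
\varepsilon^*\omega=t\Bigl((a+ub)\,\frac{dt}{t}+b\,du\Bigr).
\]
Since $p$ is characteristic, the pullbacks of $a$ and $b$ are divisible by $t$. This proves the claim.

We obtain a non-zero map $\cO_S(P)\to\Omega^1_S(\log\Delta)$, where
\[
P:=\tilde D+2E-2H=\varepsilon^*(D-2H)-\sum_p\bigl(r(p)-2\bigr)E_p.
\]
The divisor $H$ is nef on $S$ and $P\cdot H=N-2d>0$. By Corollary~\ref{cor:BS}, $P^2\leq0$. Since $D^2=(2-d)N+\sum r(r-1)t_r$, we find
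\begin{align*}
0\geq P^2&=D^2-4N+4d-\sum_{r\geq2}(r-2)^2t_r\\
&=\sum_{r\geq2}(3r-4)\,t_r-(d+2)N+4d.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{subsec:proof}
We must show that $N\leq2d(d-1)$ for every finite set $\cL$ of involutive lines on $X$. This is clear if $N\leq2d$. Otherwise, write $3r-4=3(r-1)-1$ and combine Propositions~\ref{prop:lower} and~\ref{prop:upper}:
\[
3(dN-\delta)-\delta\leq\sum_{r\geq2}(3r-4)\,t_r\leq(d+2)N-4d.
\]
It follows that
\[
2(d-1)N\leq4(\delta-d)=4d(d-1)^2,
\]
which is the assertion.\qed

\subsection{The case of equality}

\begin{corollary}\label{cor:equality}
Suppose that $X$ contains $2d(d-1)$ involutive lines. Then every characteristic point has multiplicity $1$ and lies on at least two of these lines. Moreover,
\[
\sum_{r\geq3}(r-2)\,t_r=2d(d-2).
\]
\end{corollary}
\begin{proof}
We have $N=2d(d-1)>2d$, and all inequalities used in §\ref{subsec:proof} are equalities. The first assertion follows from $\sum t_r=\delta$ and Lemma~\ref{lem:zeros}. Subtracting this equality from $\sum(r-1)t_r=dN-\delta$ gives $\sum(r-2)t_r=dN-2\delta=2d(d-2)$.
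\end{proof}

\section{Symmetric surfaces with many involutive lines}
\label{sec:examples}

In this section we prove Theorem~\ref{thm:exact}. The surfaces that we use are classical, and their lines were described by Caporaso, Harris and Mazur \cite{CHM} and by Boissière and Sarti \cite{boissiere-sarti}. We only have to single out involutive lines among them.

\subsection{Lines from symmetries}
Write $\CC^4=\CC^2\oplus\CC^2$ and take the symplectic form
\[
\bigl\langle(u,v),(u',v')\bigr\rangle=\det(u,u')-\det(v,v').
\]
Let $\varphi$ be a binary form of degree $d$ with distinct roots, and let $G$ be a finite subgroup of $\SL_2(\CC)$ such that $\varphi\circ g=\varphi$ for all $g\in G$.

\begin{lemma}\label{lem:examples}
The surface $X_\varphi\colon\varphi(u)=\varphi(v)$ is smooth and contains at least $d^2+|G|$ involutive lines.
\end{lemma}
\begin{proof}
The gradient of $\varphi$ vanishes only at the origin, so $X_\varphi$ is smooth. If $u$ and $v$ are non-zero vectors with $\varphi(u)=\varphi(v)=0$, then the line through $(u,0)$ and $(0,v)$ is involutive and lies on $X_\varphi$. These are the $d^2$ lines used in \cite{falla-pereira}.

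For $g\in G$, the graph $\{(u,gu)\mid u\in\CC^2\}$ is isotropic because $\det g=1$. The corresponding line lies on $X_\varphi$ because $\varphi\circ g=\varphi$. These $|G|$ lines are distinct. They do not meet the line $u=0$, so they differ from the previous ones.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:examples}, it is enough to find a pair $(\varphi,G)$ with $|G|=d(d-2)$ in each of the five degrees. Such pairs are listed in Table~\ref{tab:extremal}.

\begin{table}[ht]
\caption{Surfaces $\varphi(x_0,x_1)=\varphi(x_2,x_3)$ with $2d(d-1)$ involutive lines. The last column is the bound of \cite{falla-pereira}.}
\label{tab:extremal}
\begin{tabular}{rllrrr}
\toprule
$d$ & $\varphi(x,y)$ & $G$ & $|G|$ & $\ell_i(d)$ & $3d^2-4d$\\
\midrule
3 & $x^3+y^3$ & cyclic & 3 & 12 & 15\\
4 & $x^4+y^4$ & quaternion & 8 & 24 & 32\\
6 & $xy(x^4-y^4)$ & binary tetrahedral & 24 & 60 & 84\\
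8 & $x^8+14x^4y^4+y^8$ & binary octahedral & 48 & 112 & 160\\
12 & $xy(x^{10}+11x^5y^5-y^{10})$ & binary icosahedral & 120 & 264 & 384\\
\bottomrule
\end{tabular}
\end{table}

It matters that $\varphi$ is invariant under $G$, and not only invariant up to a scalar, so we check this. The cubic is fixed by $\diag(\zeta,\zeta^{-1})$, where $\zeta^3=1$. The quartic is fixed by $(x,y)\mapsto(ix,-iy)$ and $(x,y)\mapsto(y,-x)$, which generate the quaternion group.

The other three forms are Klein's forms, whose roots are the vertices of an octahedron, a cube and an icosahedron \cite{klein}. The binary octahedral group acts on the sextic through a character. Its commutator subgroup is the binary tetrahedral group, which has index $2$. Hence the sextic is fixed by this subgroup, and the character takes values in $\{\pm1\}$. The Hessian of the sextic is $-25(x^8+14x^4y^4+y^8)$. Being a quadratic covariant, it is fixed by the whole binary octahedral group. Finally, the binary icosahedral group is perfect, so it fixes the form of degree $12$.\qed

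\begin{remark}
On each of these surfaces, the $2d$ points with $u=0$ or $v=0$ lie on $d$ involutive lines each. By Corollary~\ref{cor:equality}, the other $d^2(d-2)$ characteristic points lie on exactly two involutive lines each.
\end{remark}

\begin{remark}
The quaternion group fixes $\varphi=x^4+\lambda x^2y^2+y^4$ for every $\lambda$. For $\lambda\neq\pm2$ this gives a one-parameter family of smooth quartics with exactly $24$ involutive lines.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} fails in positive characteristic. If $q$ is a power of the characteristic, the smooth surface $x_0x_1^q-x_0^qx_1=x_2x_3^q-x_2^qx_3$ of degree $d=q+1$ contains all $(q+1)(q^2+1)$ involutive lines defined over $\FF_q$. This number exceeds $2d(d-1)=2q(q+1)$.
\end{remark}

\section{Complexes of higher degree}
\label{sec:complexes}

A complex of degree $k>1$ defines a web on $X$ rather than a foliation. We therefore work on the threefold of tangent directions of $X$.

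\subsection{Tangent directions}
Let $Z$ be the variety of pairs $(p,m)$, where $p\in X$ and $m$ is a line tangent to $X$ at $p$. The projection $\pi\colon Z\to X$ is a $\PP^1$-bundle. Let $\gamma$ be the map $(p,m)\mapsto m$ to the Grassmannian, and let $\sigma$ be the pullback of the Plücker class under $\gamma$. This class is nef.

The tautological subbundle of $\pi^*T_X$ has class $-\xi$, where $\xi=\sigma-2H$. The quotient has class $-A$, where $A=K-\xi$. Hence $\xi\cdot A=c_2$. From this relation we obtain, for $C\in\Pic X$,
\begin{equation}\label{eq:numbers}
\begin{aligned}
\sigma^3&=2d(d-1), & \sigma^2\cdot C&=d\,(H\cdot C),\\
A\cdot\sigma^2&=d(d^2-4d+2), & A\cdot\sigma\cdot C&=-2\,(H\cdot C),\\
A^2\cdot\sigma&=-d(d^2-2d-2),\qquad & A^2\cdot C&=-(d-4)\,(H\cdot C),
\end{aligned}
\end{equation}
where the products in brackets are taken on $X$.

The composition $T_Z\to\pi^*T_X\to\cO_Z(-A)$ defines a map $\theta\colon\cO_Z(A)\to\Omega^1_Z$. If $x,y$ are local coordinates on $X$ and $s$ is the slope of the tangent direction, then $\theta=dy-s\,dx$ up to a unit. In particular, $\theta\wedge d\theta$ vanishes nowhere.

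\subsection{Blowing up the lines}
Now let $\cL$ be any set of $N$ lines on $X$, and put $D=\sum_{l\in\cL}l$. Each line lifts to the curve $\tilde l=\{(p,l)\mid p\in l\}\subset Z$, and these lifts are pairwise disjoint. We have $\sigma\cdot\tilde l=0$, $\xi\cdot\tilde l=-2$ and $A\cdot\tilde l=d-2$. The relative tangent bundle of $\pi$ has class $2\xi-K$, so the normal bundle of $\tilde l$ has degree
\[
(2\xi-K)\cdot\tilde l+l^2=2-2d.
\]
Let $Z'\to Z$ be the blow-up of all lifts, with exceptional divisor $E=\sum E_l$. Then $E_l^3=2d-2$. For divisors $M,M'$ on $Z$ we have $M\cdot E_l^2=-M\cdot\tilde l$ and $M\cdot M'\cdot E_l=0$. Set
\[
\alpha:=\frac{d-2}{2(d-1)},\qquad P:=A+\alpha E,
\]
so that $P^2\cdot E_l=-2\alpha(d-2)+\alpha^2(2d-2)=-\alpha(d-2)$.

Let $S\subset Z$ be an irreducible surface of class $n\sigma+C$, where $n\geq0$ and $C\in\Pic X$. Let $S'\subset Z'$ be its strict transform, and let $\nu$ be the sum of the multiplicities of $S$ along the curves $\tilde l$. By \eqref{eq:numbers},
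\begin{align}
P\cdot\sigma\cdot S'&=nd(d^2-4d+2)-2\,(H\cdot C),\label{eq:Psigma}\\
P^2\cdot S'&=-nd(d^2-2d-2)-(d-4)(H\cdot C)-\alpha^2(D\cdot C)+\alpha(d-2)\nu.\label{eq:Psquare}
\end{align}

\begin{lemma}\label{lem:surface}
If $P\cdot\sigma\cdot S'>0$, then $P^2\cdot S'\leq0$.
\end{lemma}
\begin{proof}
Choose a resolution $\hat S\to S'$ such that the support $\Delta$ of the pullback of $E$ has simple normal crossings. The pullback of $\theta$ to $\hat S$ is non-zero. Otherwise both $\theta$ and $d\theta$ would vanish on the tangent plane of $S$ at a general point, and so $\theta\wedge d\theta$ would vanish at that point.

Let $\Gamma$ be a component of multiplicity $j$ in the pullback of $E_l$, and let $t$ be a local equation of $\Gamma$ at a general point. Choose coordinates on $X$ with $l=\{y=0\}$, so that $\tilde l=\{y=s=0\}$. On $\hat S$ we have $y=t^jy'$ and $s=t^js'$ with regular functions $y',s'$. Hence
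\[
dy-s\,dx=t^j\Bigl(dy'+jy'\,\frac{dt}{t}-s'\,dx\Bigr).
\]
It follows that $\theta$ induces a non-zero map $\cO_{\hat S}(A+E)\to\Omega^1_{\hat S}(\log\Delta)$. As $\alpha<1$, we can apply Corollary~\ref{cor:BS} with $B=A+E$ and $M=\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complex}}
For $k\geq6$ the asserted bound is at least $12d(d-1)$, so it follows from the bound $11d^2-30d+18$ for the number of all lines on $X$ \cite[Theorem 1.1]{bauer-rams}. We may thus assume that $k\leq5$.

Let $\cK$ be the complex, and let $\cL$ be the set of lines on $X$ that belong to $\cK$. The lines of $\cK$ in a general plane form a curve of degree $k$ in the dual plane, whereas the tangent lines of $X$ in that plane form a curve of degree $d(d-1)>k$. Therefore $\gamma(Z)\not\subset\cK$, and $\gamma^*\cK=\sum m_iS_i$ is an effective divisor of class $k\sigma$ containing $\tilde l$ for all $l\in\cL$. With $n_i,C_i,\nu_i$ attached to the component $S_i$ as above, we have
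\begin{equation}\label{eq:sums}
\sum m_in_i=k,\qquad\sum m_iC_i=0,\qquad\sum m_i\nu_i\geq N.
\end{equation}
We claim that $P^2\cdot S_i'\leq0$ for every $i$.

Suppose first that $n_i\geq1$. Since $\sigma$ is nef, $\sigma^2\cdot S_j\geq0$ for all $j$. By \eqref{eq:numbers}, this means that $H\cdot C_j\geq-2n_j(d-1)$. Together with \eqref{eq:sums}, we get
\[
m_i\,(H\cdot C_i)=-\sum_{j\neq i}m_j\,(H\cdot C_j)\leq2(k-1)(d-1)\leq8(d-1).
\]
Hence \eqref{eq:Psigma} gives $P\cdot\sigma\cdot S_i'\geq d(d^2-4d+2)-16(d-1)$, which is positive for $d\geq7$. The claim follows from Lemma~\ref{lem:surface}.

Suppose now that $n_i=0$, so that $S_i=\pi^{-1}(C)$ for an irreducible curve $C\subset X$. If $C\notin\cL$, then $\nu_i=0$ and $D\cdot C\geq0$, and the claim is clear from \eqref{eq:Psquare}. If $C\in\cL$, then $\nu_i=1$ and $D\cdot C\geq2-d$, so
\[
P^2\cdot S_i'\leq-(d-4)+(\alpha^2+\alpha)(d-2)=-\frac{d(d^2-8d+8)}{4(d-1)^2}.
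\]
This is negative for $d\geq7$, and the claim is proved.

Adding up \eqref{eq:Psquare} with the weights $m_i$ and using \eqref{eq:sums}, we obtain
\[
0\geq\sum m_i\,P^2\cdot S_i'\geq-kd(d^2-2d-2)+\frac{(d-2)^2}{2(d-1)}\,N,
\]
which is the asserted bound.\qed

\begin{corollary}\label{cor:segre}
Suppose that all lines on $X$ belong to one complex of degree $k$, where either $k=2$ and $d\geq7$, or $k=3$ and $d\geq18$. Then $X$ contains fewer than $d(7d-12)$ lines.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:complex}, it suffices to show that
\[
(7d-12)(d-2)^2-2k(d-1)(d^2-2d-2)>0.
\]
The left-hand side equals $3d^3-28d^2+76d-56$ for $k=2$, and $d^3-22d^2+76d-60$ for $k=3$. These polynomials are positive for $d\geq7$ and $d\geq18$, respectively.
\end{proof}

\end{document}
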